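# A short proof of superconcentration for minimal surfaces in first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $\mathbb Z^d$ i.i.d. capacities with two values $0<a<b$. Dembin and Garban proved that the maximal flow through $[0,n]^{d-1}\times[0,H]$ has variance $O(n^{d-1}/\log n)$ whenever $H\ge h_0n$. We give a short proof, which also yields the bound $O(n^{d-1}/\log H)$. The main observation is that, as the cylinder slides vertically, the flow is the minimum of an increasing and a decreasing sequence. It therefore changes very little in one step, and the averaging trick of Benjamini, Kalai and Schramm applies to surfaces after all.

## 1. Introduction

Fix $d\ge2$ and $0<a<b$. The edges of $\mathbb Z^d$ carry i.i.d. capacities $t_e\in\{a,b\}$. We assume $0<\mathbb P(t_e=a)<1$, since otherwise all variances vanish. For integers $n,H\ge1$, let $\Phi$ be the maximal flow from the bottom to the top of $[0,n]^{d-1}\times[0,H]$. Equivalently, $\Phi$ is the least total capacity of a set of edges meeting every bottom-to-top path in this cylinder.

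**Theorem.** *There are constants $C$ and $h_0$, depending only on $d$ and the law of $t_e$, such that for all $n\ge1$ and $H\ge h_0n$,*
$$\operatorname{Var}\Phi\le C\,\frac{n^{d-1}}{\log H}.$$
*In particular, $\operatorname{Var}\Phi\le Cn^{d-1}/\log n$.*

**Previous results.** The Efron–Stein inequality gives $\operatorname{Var}\Phi=O(n^{d-1})$. For $d=2$, the logarithmic gain follows from the work of Benjamini, Kalai and Schramm [2], who apply Talagrand's inequality after averaging over translations. For general $d$, the bound $Cn^{d-1}/\log n$ is the main theorem of Dembin and Garban [6], and theirs is the only proof I know of.

As they point out, the deterministic estimate for the cost of translating a surface is of order $n^{d-2}$, which is too large for averaging when $d\ge3$. Their proof has five parts instead:

1. a bound on the height of minimal cuts, obtained by scanning the upper, lower and intermediate slices;
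2. a penalised flow, defined using auxiliary random variables;
3. a proof that the penalised minimiser avoids the top and bottom;
4. a coupling that compares the influences of vertically translated edges;
5. a bound on the number of influential edges, which imports a quantitative near-additivity estimate from Zhang [10, (10.22)].

**What is new.** Lemma 2 shows that a unit vertical translation changes $\Phi$ by only $O(\sqrt{n^{d-1}/H})$ in $L^2$. Its proof takes a few lines and makes parts 2, 3 and 4 unnecessary. Part 1 becomes a telescoping sum (Lemma 1). Part 5, including the imported estimate, is replaced by a direct argument (Lemma 3). No result about maximal flows is quoted: the only inputs are the general inequalities (A)–(C) below. The improvement from $\log n$ to $\log H$ needs no extra work.

**Borrowed ideas.** Averaging is due to [2], and we use it in the form found in [1, 5]. Lemma 1 combines truncation with isoperimetry in slices, as in [6]. Also from [6] is the plan of bounding the capacity in exceptional columns by showing that the other columns account for nearly all of the flow. Counting boundary conditions and gluing reflected cuts goes back to Kesten [7] and Zhang [10]; see also [8].

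## 2. Notation and standard tools

Put $D=d-1$, $\Lambda=\{0,\dots,n\}^D$ and $N=|\Lambda|\le(2n)^D$. Constants $c,C>0$ depend only on $d$ and the law of $t_e$, and may change from line to line.

Let $f$ be a function of finitely many capacities. Write $f^{e\to a}$ and $f^{e\to b}$ for $f$ with $t_e$ set to $a$ and to $b$, and let $\nabla_ef=f^{e\to b}-f^{e\to a}$.

**(A) Talagrand's inequality** [9, Theorem 1.5]. Omitting the terms with $\nabla_ef\equiv0$,
$$\operatorname{Var}f\le C\sum_e\frac{\|\nabla_ef\|_2^2}{1+\log(\|\nabla_ef\|_2/\|\nabla_ef\|_1)}.$$

**(B) The Efron–Stein inequality and its exponential form** [4, Theorems 3.1 and 6.7, applied to $-f$]. If $f$ is nondecreasing and $\sum_e(f^{e\to b}-f)^2\le\sigma^2$ in every configuration, then
$$\operatorname{Var}f\le\sigma^2,\qquad \mathbb P(f<\mathbb Ef-r)\le\exp\big(-r^2/(4\sigma^2)\big)\quad(r>0).$$

**(C) Isoperimetry in a cube** [3]. If $\emptyset\ne A\subsetneq\Lambda$, then at least $c\min(|A|,N-|A|)^{1-1/D}$ edges join $A$ to $\Lambda\setminus A$.

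We describe a cut by the set of vertices below it. The *height* of $(x,z)\in\mathbb Z^D\times\mathbb Z$ is $z$. For a finite $A\subset\mathbb Z^D$ and integers $u<v$, a *$[u,v]$-cut over $A$* is a set $S\subset A\times\mathbb Z$ that contains every point of $A\times\mathbb Z$ of height at most $u$ and no point of height at least $v$. Its boundary $\partial S$ consists of the edges of $A\times\mathbb Z$ with exactly one endpoint in $S$. Its capacity is $T(S)=\sum_{e\in\partial S}t_e$.

Let $\Phi[u,v]$ be the least capacity of a $[u,v]$-cut over $\Lambda$. Enlarging the interval $[u,v]$ can only decrease $\Phi[u,v]$. We have $\Phi=\Phi[0,H]$. Indeed, every $\partial S$ separates bottom from top. Conversely, a separating set of edges contains the boundary of the set of vertices that can be reached from below without using it.

Every cut over $\Lambda$ has a boundary edge on each of the $N$ vertical lines, and a flat cut has exactly $N$ boundary edges. So any minimiser $S$ for $\Phi[u,v]$ satisfies
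$$aN\le\Phi[u,v]\le bN,\qquad |\partial S|\le bN/a.\tag{1}$$
Raising $t_e$ to $b$ increases $\Phi[u,v]$ by at most $b$, and does not change it if $e\notin\partial S$. Thus (B) applies with $\sigma^2=b^3N/a$, and gives
$$\operatorname{Var}\Phi[u,v]\le CN,\qquad\mathbb P(\Phi<\mathbb E\Phi-r)\le\exp(-cr^2/N).\tag{2}$$

## 3. Splitting the cylinder

**Lemma 1.** *There is an integer $\kappa=\kappa(d,a,b)\ge1$ such that, whenever $u\le u'<v'\le v$ and $v'-u'\ge\kappa n$,*
$$\Phi[u,v]=\min\big(\Phi[u,v'],\,\Phi[u',v]\big).$$

*Proof.* Only "$\ge$" needs proof. Let $S$ be a minimiser for $\Phi[u,v]$, with slices $S_z=\{x:(x,z)\in S\}$. For $u\le z\le v$, consider the two $[u,v]$-cuts
$$S^-=S\cap\{\text{height}\le z\},\qquad S^+=S\cup\big(\Lambda\times\{y\in\mathbb Z:y<z\}\big).$$
The boundary of $S^-$ consists of the edges of $\partial S$ with both ends at height $\le z$, and $|S_z|$ vertical edges. The boundary of $S^+$ consists of the edges of $\partial S$ with both ends at height $\ge z$, and $N-|S_z|$ vertical edges.

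Suppose $z\in[u',v']$. If $S_z=\emptyset$, then $S^-$ is a $[u,v']$-cut with $T(S^-)\le T(S)$. If $S_z=\Lambda$, then $S^+$ is a $[u',v]$-cut with $T(S^+)\le T(S)$. In either case we are done. It therefore suffices to show that at most $Cn$ heights $z$ are *mixed*, meaning $\emptyset\ne S_z\ne\Lambda$.

Let $w_z$ be the number of horizontal edges of $\partial S$ at height $z$, and put
$$P_z=\sum_{y\ge z}w_y,\qquad Q_z=\sum_{y\le z}w_y.$$
Let $z$ be mixed. Since $T(S)\le T(S^\pm)$, we have $aP_{z+1}\le b|S_z|$ and $aQ_{z-1}\le b(N-|S_z|)$. Also $w_z\le2D\min(|S_z|,N-|S_z|)$. Hence $P_z\le C|S_z|$ and $Q_z\le C(N-|S_z|)$, and (C) gives
$$w_z\ge c\min(P_z,Q_z)^{1-1/D}>0.$$
By concavity, $W^{1/D}-(W-w)^{1/D}\ge w/(DW^{1-1/D})$ for $0<w\le W$. So for every mixed $z$,
$$\big(P_z^{1/D}-P_{z+1}^{1/D}\big)+\big(Q_z^{1/D}-Q_{z-1}^{1/D}\big)\ge c.$$
The left side is nonnegative for every $z$. Its sum over all $z$ telescopes to $2(\sum_zw_z)^{1/D}$, which is at most $Cn$ by (1). ∎

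From now on, $h_0=3\kappa$ and $H\ge h_0n$.

## 4. Sliding the cylinder

Let $X_j=\Phi[j,H+j]$. This is a stationary sequence with $X_0=\Phi$.

**Lemma 2.** $\;\mathbb E(X_1-X_0)^2\le CN/H$.

*Proof.* Let $\ell=\lfloor H/3\rfloor$, so that $H-2\ell\ge\ell\ge\kappa n$. For $0\le j\le\ell$, Lemma 1 gives
$$X_j=\min(U_j,V_j),\qquad\text{where } U_j=\Phi[j,H],\quad V_j=\Phi[\ell,H+j].$$
Since $U_j$ is nondecreasing and $V_j$ is nonincreasing,
$$\sum_{j=0}^{\ell-1}|X_{j+1}-X_j|\le(U_\ell-U_0)+(V_0-V_\ell).$$
Consider the three identically distributed variables
$$Y_0=\Phi[0,H-\ell],\qquad Y_1=\Phi[\ell,H],\qquad Y_2=\Phi[2\ell,H+\ell].$$
We have $U_\ell=V_0=Y_1$. By Lemma 1 again, $U_0=\min(Y_0,Y_1)$ and $V_\ell=\min(Y_1,Y_2)$. So the sum above is at most $|Y_1-Y_0|+|Y_1-Y_2|$. By stationarity and (2),
$$\ell\,\mathbb E(X_1-X_0)^2=\mathbb E\sum_{j=0}^{\ell-1}(X_{j+1}-X_j)^2\le\mathbb E\big(|Y_1-Y_0|+|Y_1-Y_2|\big)^2\le16\operatorname{Var}Y_0\le CN.\qquad∎$$

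## 5. Proof of the theorem

Let $S^*$ be a minimiser for $\Phi$, with ties broken by a fixed rule. The *column* of $x\in\Lambda$ is the set of edges of $\Lambda\times\mathbb Z$ of the form $\{(x,z),(x,z)+\mathbf e_i\}$, with $z\in\mathbb Z$ and $1\le i\le d$. The columns partition the edges of $\Lambda\times\mathbb Z$. Define
$$q_e=\mathbb E\big[t_e\mathbf 1_{\{e\in\partial S^*\}}\big],\qquad q(x)=\sum_{e\text{ in the column of }x}q_e,\qquad q(A)=\sum_{x\in A}q(x).$$
Then $q(\Lambda)=\mathbb E\Phi\le bN$.

Vertical averaging spreads the mass $q(x)$ along its column, which helps unless $q(x)$ is very large. The next lemma, proved in Section 6, deals with such columns.

**Lemma 3.** *The set $J=\{x\in\Lambda:q(x)>H^{1/8}\}$ satisfies $q(J)\le CN/\log H$.*

Let $k=\lceil H^{1/4}\rceil$ and $F=\frac1k\sum_{j=0}^{k-1}X_j$. By stationarity and Lemma 2,
$$\|F-\Phi\|_2^2\le k^2\,\|X_1-X_0\|_2^2\le CN/\sqrt H.\tag{3}$$

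We apply (A) to $F$. The variable $\nabla_e\Phi$ lies in $[0,b]$, is independent of $t_e$, and vanishes if $t_e=a$ and $e\notin\partial S^*$. Hence
$$\mathbb P(t_e=a)\,\mathbb E\nabla_e\Phi\le b\,\mathbb P(e\in\partial S^*)\le(b/a)\,q_e.$$
By translation invariance,
$$I_e:=\|\nabla_eF\|_1\le\frac Ck\sum_{j=0}^{k-1}q_{e-j\mathbf e_d}.$$
This has two consequences:

- the sum of $I_e$ over the column of any $x$ is at most $Cq(x)$;
- if $e$ is in the column of some $x\notin J$, then $I_e\le Cq(x)/k\le CH^{-1/8}$.

Since $0\le\nabla_eF\le b$, we have $I_e\le\|\nabla_eF\|_2\le\sqrt{bI_e}$. The function $y\mapsto y^2/(1+\log(y/I_e))$ increases on $[I_e,\infty)$, so (A) gives
$$\operatorname{Var}F\le C\sum_e\frac{I_e}{1+\frac12\log(b/I_e)}.$$
Every denominator is at least $1$, and in the columns of $\Lambda\setminus J$ it is at least $c\log H$. By Lemma 3,
$$\operatorname{Var}F\le Cq(J)+C\frac{q(\Lambda)}{\log H}\le\frac{CN}{\log H}.$$
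Together with (3), this gives $\operatorname{Var}\Phi\le2\operatorname{Var}F+2\|F-\Phi\|_2^2\le CN/\log H$. ∎

## 6. Proof of Lemma 3

We show that a small block of columns carries nearly its share of $\mathbb E\Phi$, up to a boundary term. The blocks that avoid $J$ then leave little for $J$.

Since $q(J)\le bN$, we may assume that $H$ exceeds a large constant. We may also assume $J\ne\emptyset$, so that $b(n+1)^D>H^{1/8}$. Put
$$L=\lceil\log H\rceil,\qquad m=L^5,\qquad s=\frac{n+1}m,\qquad K=\lceil s\rceil^D,\qquad\mu=\frac{\mathbb E\Phi}K.$$
Our two assumptions give $s\ge L$. In particular $(m/2)^D\le N/K\le m^D$, and so $\mu\le bm^D$.

A *block* $B$ is a translate of $\{0,\dots,m-1\}^D$ in $\mathbb Z^D$. Its *rim* $R(B)$ is the set of its points that have a neighbour in $\mathbb Z^D\setminus B$. The *trace* of a $[0,H]$-cut over $B$ is its intersection with $R(B)\times\mathbb Z$. For a possible trace $\tau$, let $\mathcal E_\tau$ be the event that some $[0,H]$-cut over $B$ has trace $\tau$ and capacity less than $(1-1/L)\mu$.

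**Step 1: reflection.** We claim that for every block and every trace,
$$\mathbb P(\mathcal E_\tau)\le\exp(-cm^D/L^2).\tag{4}$$

By translation, take $B=\{0,\dots,m-1\}^D$. Cover $\Lambda$ by the $K$ disjoint tiles $B+mi$, $i\in\{0,\dots,\lceil s\rceil-1\}^D$. Let $\varphi:\mathbb Z\to\{0,\dots,m-1\}$ be the $2m$-periodic function with $\varphi(j)=\varphi(2m-1-j)=j$ for $0\le j<m$. The folding map
$$\pi(x,z)=(\varphi(x_1),\dots,\varphi(x_D),z)$$
maps the graph over each tile isomorphically onto $B\times\mathbb Z$. Two adjacent vertices over different tiles have the same image, and that image lies in $R(B)\times\mathbb Z$.

Use $\pi$ to copy the event $\mathcal E_\tau$ to each tile. The $K$ copies are independent, and each has probability $\mathbb P(\mathcal E_\tau)$. Suppose they all occur, and take the union of $K$ cuts witnessing them. This union has no boundary edge between two tiles, since each endpoint of such an edge belongs to the union exactly when the common image belongs to $\tau$. Restricting to $\Lambda\times\mathbb Z$ gives a $[0,H]$-cut of capacity less than $K(1-1/L)\mu=(1-1/L)\mathbb E\Phi$. By (1) and (2),
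$$\mathbb P(\mathcal E_\tau)^K\le\mathbb P(\Phi<\mathbb E\Phi-aN/L)\le\exp(-cN/L^2).$$
Taking $K$-th roots proves (4).

**Step 2: a union bound.** A trace is determined by its *jumps*, the vertical edges of $R(B)\times[0,H]$ with exactly one endpoint in the trace. Call a trace *short* if it has at most $m^D/L^4$ jumps. The number of short traces is at most
$$(m^DH+1)^{m^D/L^4}\le\exp(Cm^D/L^3).$$
Since $H$ is large and $m^D/L^2\ge L^3$, (4) shows that with probability at least $1-1/L$, no $\mathcal E_\tau$ with $\tau$ short occurs.

Now let $B\subset\Lambda$, and consider the cut $S^*\cap(B\times\mathbb Z)$ over $B$. Its expected capacity is at most $q(B)$. The expected number of jumps of its trace is at most $q(R(B))/a$. By Markov's inequality, this trace fails to be short with probability at most $L^4q(R(B))/(am^D)$. If the trace is short and no $\mathcal E_\tau$ with $\tau$ short occurs, the cut has capacity at least $(1-1/L)\mu$. Using $\mu\le bm^D$, we get
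$$q(B)\ge\Big(1-\frac1L\Big)\mu\,\Big(1-\frac1L-\frac{L^4q(R(B))}{am^D}\Big)\ge\Big(1-\frac2L\Big)\mu-\frac baL^4\,q(R(B)).\tag{5}$$

**Step 3: summation.** Each point of $\mathbb Z^D$ lies in $m^D$ blocks, and in the rims of at most $2Dm^{D-1}$ blocks. There are $(n+2-m)^D\ge m^D(s-1)^D$ blocks in $\Lambda$, and at most $m^D|J|$ of them meet $J$. Sum (5) over all blocks contained in $\Lambda\setminus J$ and divide by $m^D$. Since $L^4/m=1/L$,
$$q(\Lambda\setminus J)\ge\Big(1-\frac2L\Big)\mu\,\big((s-1)^D-|J|\big)-\frac CL\,q(\Lambda).$$
Because $s\ge L$,
$$\mu(s-1)^D\ge q(\Lambda)\Big(\frac{s-1}{s+1}\Big)^D\ge\Big(1-\frac{2D}L\Big)q(\Lambda).$$
Finally, $|J|\le bNH^{-1/8}$ by the definition of $J$. Therefore
$$q(J)=q(\Lambda)-q(\Lambda\setminus J)\le\frac CL\,q(\Lambda)+\mu|J|\le\frac{CN}L+b^2L^{5D}H^{-1/8}N\le\frac{CN}{\log H}.\qquad∎$$
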